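\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\FF{{\mathbb F}}
\def\AI{\mathrm{AI}}
\def\nl{\mathrm{nl}}
\def\lm{\mathrm{lm}}
\def\dist{\mathrm{d}}

\title[Algebraic Immunity and Higher Order Nonlinearity]{The Least Higher Order Nonlinearity of Boolean Functions with Prescribed Algebraic Immunity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We study the least $r$-th order nonlinearity $N_r(k,n)$ of a Boolean function of $n$ variables whose algebraic immunity exceeds $k$. Lobanov determined it for $r=1$ and $r=2$, and a succession of lower bounds has been given for $r\ge 3$. We propose one formula for all orders. It is proved for all $k$ and $n$ when $r$ is a power of $2$, and for all $r$ when $n\ge 5k+3r$. In the remaining cases we show that, for each fixed $r$, the formula is correct up to a relative error that is exponentially small in $n$. The main tool is an inequality that compares the annihilators of two unrelated functions of degree at most $r$, so that a single good example yields a lower bound for all functions.
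\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix integers $r\ge 1$, $k\ge 0$ and $n\ge 2k+1$. By a Boolean function we mean a map $f:\FF_2^n\to\FF_2$. Its \emph{$r$-th order nonlinearity} $\nl_r(f)$ is its Hamming distance from the set of functions of degree at most $r$, that is, from the Reed-Muller code of order $r$. Its \emph{algebraic immunity} $\AI(f)$ is the least degree of a nonzero function $u$ with $uf=0$ or $u(1+f)=0$. Define
\begin{equation}
\label{Nrkn}
N_r(k,n):=\min_f \, \nl_r(f),
\end{equation}
where $f$ runs through the Boolean functions of $n$ variables with $\AI(f)>k$. The largest possible algebraic immunity is $\lceil n/2\rceil$, so the condition $n\ge 2k+1$ says exactly that such functions exist. For an integer $j$ we write $D_j:=\sum_{0\le i\le j}\binom ni$; thus $D_j=0$ if $j<0$.

Algebraic immunity measures the resistance of a stream cipher to the attacks of Courtois and Meier \cite{CM, MPC}, while $\nl_r$ measures its resistance to approximation by functions of low degree. The number $N_r(k,n)$ is the best possible bound for the second in terms of the first, and it has been studied since 2005. Lobanov \cite{Lo1} proved that
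$$
N_1(k,n)=2\sum_{i=0}^{k-1}\binom{n-1}{i}.
$$
For arbitrary $r$, Carlet, Dalai, Gupta and Maitra \cite{CDGM} obtained the lower bound $D_{k-r}$, and Carlet \cite{Ca} obtained $2\sum_{i\le k-r}\binom{n-r}{i}$. Mesnager \cite{Me} then showed that
\begin{equation}
\label{Mesnager}
N_r(k,n)\ge D_{k-r}+\sum_{i=k-2r+1}^{k-r}\binom{n-r}{i}.
\end{equation}
In \cite{Lo2}, Lobanov reduced the determination of $N_r(k,n)$ to a question about dimensions of spaces of annihilators, and answered that question for $r=2$. For $r\ge 3$ there is no analogue of the classification of quadratic forms, and to our knowledge the tight bound has not been found for any such order, even asymptotically. A further improvement of the lower bound for $r>2$ is announced in the recent preprint \cite{Lo3}. We know that preprint only through its abstract, which makes no claim of tightness.

Our results concern the quantity
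\begin{equation}
\label{Lambda}
\Lambda_r(k,n):=2\left(D_{k-r}-D_{k-2r}+D_{k-3r}-\cdots\right)
=2\sum_{\substack{0\le i\le k\\ \lfloor (k-i)/r\rfloor \text{ odd}}}\binom ni .
\end{equation}
First, we solve the problem completely for infinitely many orders (Theorem~\ref{thm:two}):
\begin{equation}
\label{MainA}
N_r(k,n)=\Lambda_r(k,n)\quad\text{whenever $r$ is a power of $2$.}
\end{equation}
Second, we solve it for every order in a linear range of $k$ (Theorem~\ref{thm:range}):
\begin{equation}
\label{MainB}
N_r(k,n)=\Lambda_r(k,n)\quad\text{whenever } n\ge 5k+3r.
\end{equation}
Third, we prove for every order that (Theorem~\ref{thm:general})
\begin{equation}
\label{MainC}
\left|\frac{N_r(k,n)}{\Lambda_r(k,n)}-1\right|\le n^{r+2}\left(1-2^{1-r}\right)^{\lfloor n/r\rfloor}\quad\text{whenever } k\ge r.
\end{equation}
For fixed $r$ the right side decays exponentially in $n$, uniformly in $k$. These are statements about the minimum itself. So no lower bound in terms of $n$, $r$ and the algebraic immunity can exceed ours in the cases \eqref{MainA} and \eqref{MainB}, and elsewhere none can exceed $\Lambda_r(k,n)$ by more than the error in \eqref{MainC}. We do not obtain the exact value in general when $r$ is not a power of $2$ and $n<5k+3r$; we conjecture that it is again $\Lambda_r(k,n)$.

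The case of most interest in cryptography is that of optimal algebraic immunity. For fixed $r$ and odd $n\to\infty$, our results give
$$
N_r\left(\tfrac{n-1}{2},n\right)=2^{n-1}-\left(\frac r2+o(1)\right)\binom{n}{\lfloor n/2\rfloor},
$$
whereas \eqref{Mesnager} has the coefficient $r(1-2^{-r})$ in place of $r/2$.

The bounds in \cite{CDGM, Ca, Me} come from exhibiting annihilators of an arbitrary function of degree at most $r$. We proceed differently. In Section~\ref{sec:exchange} we join two such functions by a line over $\FF_2(t)$ and show that if \emph{one} function has few annihilators of degree at most $k-r$, then \emph{every} function has many annihilators of degree at most $k$. Both the upper and the lower bound thereby reduce to the construction of examples. Section~\ref{sec:two} uses symmetric functions for this purpose, and Section~\ref{sec:any} uses sums of forms in disjoint sets of variables. The necessary facts about annihilators and leading monomials are collected in Section~\ref{sec:prelim}, and Section~\ref{sec:optimal} treats optimal algebraic immunity.

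\section{Annihilators, Footprints and a Conjecture}
\label{sec:prelim}

This section fixes the notation and recalls three known facts, with their short proofs. We identify the Boolean functions of $n$ variables with the elements of
$$
R:=\FF_2[x_1,\dots,x_n]/(x_1^2+x_1,\dots,x_n^2+x_n).
$$
The monomials $x^S:=\prod_{i\in S}x_i$, for $S\subseteq\{1,\dots,n\}$, form a basis of $R$. For an integer $j$, let $R_j$ be the span of those of degree at most $j$, so that $\dim R_j=D_j$. We write $|a|$ for the Hamming weight of $a\in\FF_2^n$, and $\dist(f,g)$ for the Hamming distance between $f,g\in R$.

\subsection{Annihilators and Distance}
For $Z\subseteq\FF_2^n$, let $I_j(Z)$ be the space of all $u\in R_j$ that vanish on $Z$. For $g\in R$, put
$$
b_j(g):=\dim I_j\big(g^{-1}(0)\big)+\dim I_j\big(g^{-1}(1)\big).
$$
Thus $\AI(g)>j$ if and only if $b_j(g)=0$. Also, let $\rho_j(g)$ denote the rank of the linear map $R_j\to R/R_j$ given by $u\mapsto gu$. The next two statements are due to Lobanov \cite{Lo2}.

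\begin{lemma}
\label{lem:rank}
For any $g\in R$ and any integer $j$, we have $b_j(g)=D_j-\rho_j(g)$.
\end{lemma}

\begin{proof}
The spaces $I_j(g^{-1}(0))$ and $I_j(g^{-1}(1))$ intersect trivially. Multiplication by $g$ is the identity on the first and zero on the second, so both lie in the kernel of the map above. If $u$ is in that kernel, then $u=gu+(1+g)u$ expresses it as an element of their sum.
\end{proof}

\begin{proposition}[Lobanov]
\label{prop:Lobanov}
Assume that $n\ge 2k+1$. For any $g\in R$, the least value of $\dist(f,g)$ over all $f\in R$ with $\AI(f)>k$ is $b_k(g)$. Consequently,
$$
N_r(k,n)=\min_{g\in R_r} b_k(g).
$$
\end{proposition}

\begin{proof}
Changing one value of $g$ moves a point from one level set to the other. Of the two dimensions that make up $b_k(g)$, one then falls by at most $1$ and the other does not fall. Hence $\dist(f,g)\ge b_k(g)$ whenever $b_k(f)=0$.

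For the converse, it suffices to show that if $b_k(g)>0$, then some change of one value lowers $b_k(g)$ by $1$. Name the level sets $Z$ and $Z'$ in such a way that there is a nonzero $u\in I_k(Z)$. Choose a point $a$ with $u(a)=1$, and move it from $Z'$ to $Z$. This lowers $\dim I_k(Z)$ by $1$. Now let $v\in I_k(Z'\setminus\{a\})$. The function $uv$ vanishes outside $a$. It has degree at most $2k<n$, so its values sum to $0$, and hence $v(a)=0$. Thus $I_k(Z'\setminus\{a\})=I_k(Z')$, as required.
\end{proof}

\subsection{Footprints}
\label{subsec:foot}
Order the monomials $x^S$ first by degree and then lexicographically, and let $\lm(u)$ be the largest monomial in a nonzero $u\in R$. The monomials that are not of the form $\lm(u)$ with $u$ vanishing on $Z$ make up the \emph{footprint} of $Z$. The following consequence of the fact that a footprint is closed under taking divisors goes back to Nie and Wang \cite{NW}.

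\begin{lemma}
\label{lem:mono}
For any $g\in R$, the ratio $b_j(g)/D_j$ is nondecreasing for $0\le j\le n$.
\end{lemma}

\begin{proof}
Let $Z\subseteq \FF_2^n$, and let $\mathcal U_i$ be the family of $i$-element sets $S$ such that $x^S=\lm(u)$ for some nonzero $u$ vanishing on $Z$. Then $\dim I_j(Z)=\sum_{i\le j}|\mathcal U_i|$. If $\lm(u)=x^S$ and $l\notin S$, then $\lm(x_lu)=x^{S\cup\{l\}}$. Counting inclusions between members of $\mathcal U_i$ and $\mathcal U_{i+1}$ therefore gives $(n-i)|\mathcal U_i|\le (i+1)|\mathcal U_{i+1}|$. In other words, $|\mathcal U_i|/\binom ni$ is nondecreasing in $i$. So is the sequence of weighted averages $\dim I_j(Z)/D_j$. Apply this to the two level sets of $g$ and add.
\end{proof}

\subsection{The Conjectural Formula}
For $k<0$ we set $N_r(k,n):=0$ and $\Lambda_r(k,n):=0$, which is consistent with Proposition~\ref{prop:Lobanov} and with \eqref{Lambda}. The first expression in \eqref{Lambda} and Pascal's rule give
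\begin{align}
\Lambda_r(k,n)+\Lambda_r(k-r,n)&=2D_{k-r}, \label{rec1}\\
\Lambda_r(k,n-1)+\Lambda_r(k-1,n-1)&=\Lambda_r(k,n). \label{rec2}
\end{align}

\begin{conjecture}
\label{conj}
For all $r\ge1$, $k\ge 0$ and $n\ge 2k+1$,
$$
N_r(k,n)=\Lambda_r(k,n).
$$
\end{conjecture}

The alternating sum arises as follows. For $g\in R_r$, multiplication by $g$ and by $1+g$ in turn gives a complex
$$
\cdots\longrightarrow R_{k-2r}\xrightarrow{\ 1+g\ }R_{k-r}\xrightarrow{\ g\ }I_k\big(g^{-1}(0)\big)\longrightarrow 0 .
$$
If this complex and the analogous one for $1+g$ are exact, then $b_k(g)=\Lambda_r(k,n)$. The terms of the sum have alternating signs, so a failure of exactness could a priori move $b_k(g)$ in either direction. The next section deals with this difficulty.

\section{An Exchange Inequality and a Lower Bound}
\label{sec:exchange}

\subsection{Comparing Two Functions}
When $g=g'$, the inequality below merely counts the multiples of $g$ and $1+g$, as in \cite{Me}. What matters for us is that $g$ and $g'$ may be unrelated. The passage to a generic point is a familiar device in the study of Hilbert series of generic forms; see, e.g., Fr\"oberg \cite{Fr}.

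\begin{theorem}
\label{thm:exchange}
Let $g,g'\in R_r$. Then for every integer $k$,
$$
b_k(g)+b_{k-r}(g')\ge 2D_{k-r}.
$$
\end{theorem}

\begin{proof}
Let $K:=\FF_2(t)$, and write $R^K:=R\otimes K$ and $R_j^K:=R_j\otimes K$. Put
$$
G:=(1+t)g+tg'\in R_r^K .
$$
Since the characteristic is $2$ and $g,g'$ are idempotent,
\begin{equation}
\label{square}
G^2=(1+t)^2g+t^2g'\in R_r^K .
\end{equation}
Let $\rho_j(G)$ be the rank of the $K$-linear map $R_j^K\to R^K/R_j^K$ given by multiplication by $G$. In the monomial bases its matrix has entries in $\FF_2[t]$, and it specializes at $t=0$ and $t=1$ to the corresponding matrices for $g$ and $g'$. Specialization cannot increase the rank, so
\begin{equation}
\label{special}
\rho_j(G)\ge\rho_j(g)\quad\text{and}\quad \rho_j(G)\ge \rho_j(g')\quad\text{for all } j.
\end{equation}

Consider the space $W:=R_{k-r}^K+GR_{k-r}^K$, whose dimension is $D_{k-r}+\rho_{k-r}(G)$. It is contained in $R_k^K$. By \eqref{square}, so is $GW=GR_{k-r}^K+G^2R_{k-r}^K$. Hence $W$ lies in the kernel of the map $R_k^K\to R^K/R_k^K$, and
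$$
D_k-\rho_k(G)\ge D_{k-r}+\rho_{k-r}(G).
$$
Together with \eqref{special} and Lemma~\ref{lem:rank}, this gives
$$
b_k(g)=D_k-\rho_k(g)\ge D_{k-r}+\rho_{k-r}(g')=2D_{k-r}-b_{k-r}(g'),
$$
which is the stated inequality.
\end{proof}

\begin{corollary}
\label{cor:exchange}
Assume that $n\ge 2k+1$. Then
$$
N_r(k,n)-\Lambda_r(k,n)\ge -\big(N_r(k-r,n)-\Lambda_r(k-r,n)\big).
$$
\end{corollary}

\begin{proof}
Choose $g\in R_r$ minimizing $b_k$ and $g'\in R_r$ minimizing $b_{k-r}$. Now use Theorem~\ref{thm:exchange}, Proposition~\ref{prop:Lobanov} and \eqref{rec1}.
\end{proof}

\subsection{A Lower Bound for $N_r(k,n)$}
Before turning to examples, we record a bound in closed form that holds for all values of the parameters.

\begin{proposition}
\label{prop:harmonic}
Assume that $k\ge 0$ and $n\ge 2k+1$. Then $N_r(k,n)$ is at least the harmonic mean of $D_k$ and $D_{k-r}$, that is,
$$
N_r(k,n)\ge\frac{2D_kD_{k-r}}{D_k+D_{k-r}}.
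$$
\end{proposition}

\begin{proof}
We may assume that $k\ge r$. For $g\in R_r$, Theorem~\ref{thm:exchange} with $g'=g$ and Lemma~\ref{lem:mono} give
$$
2D_{k-r}\le b_k(g)+b_{k-r}(g)\le b_k(g)\left(1+\frac{D_{k-r}}{D_k}\right).
$$
Now apply Proposition~\ref{prop:Lobanov}.
\end{proof}

\begin{remark}
If $k\ge r$, then every $f$ attaining the minimum in \eqref{Nrkn} has algebraic immunity exactly $k+1$. Indeed, take $g\in R_r$ with $\dist(f,g)=N_r(k,n)$. We have $b_k(g)\ge N_r(k,n)>0$. If $\AI(f)>k+1$, then Proposition~\ref{prop:Lobanov} and Lemma~\ref{lem:mono} give $\dist(f,g)\ge b_{k+1}(g)>b_k(g)$, a contradiction. So for $k\ge r$ it makes no difference whether the algebraic immunity is prescribed or only bounded below.
\end{remark}

\section{Orders that are Powers of Two}
\label{sec:two}

In this section we prove Conjecture~\ref{conj} when $r$ is a power of $2$.

\subsection{A Family of Symmetric Functions}
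For an integer $c$, define a Boolean function of $n$ variables by
$$
g_{c,n}(a):=\left\lfloor\frac{c-|a|}{r}\right\rfloor \bmod 2 .
$$
Its value depends only on $|a|$ and changes after every $r$ consecutive weights; one of the changes occurs between the weights $c$ and $c+1$. When $r$ is a power of $2$, its level sets are among the modular families whose Hilbert functions were studied by Felszeghy, Heged\H{u}s and R\'onyai \cite{FHR}. The estimate that we need has a short direct proof, whose first case extends the argument for the optimal algebraic immunity of the majority function \cite{DMS}.

\begin{lemma}
\label{lem:degree}
If $r$ is a power of $2$, then $g_{c,n}\in R_r$ for every integer $c$.
\end{lemma}

\begin{proof}
Let $\bar a$ denote the complement $(1+a_1,\dots,1+a_n)$ of $a$. Choose $e\ge 0$ with $e\equiv c-n \pmod{2r}$. Then $c-|a|\equiv e+|\bar a| \pmod{2r}$. By Lucas' theorem, $\lfloor w/r\rfloor\equiv\binom wr \pmod 2$ for every $w\ge0$. Hence
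$$
g_{c,n}(a)\equiv\binom{e+|\bar a|}{r}=\sum_{i=0}^r\binom{e}{r-i}\binom{|\bar a|}{i}\pmod 2 .
$$
Modulo $2$, the number $\binom{|\bar a|}{i}$ is the value of the $i$-th elementary symmetric polynomial at $\bar a$, which is a function of $a$ of degree at most $i$.
\end{proof}

\begin{lemma}
\label{lem:restrict}
Let $g\in R$, and let $g'$ and $g''$ be its restrictions to the hyperplanes $x_n=0$ and $x_n=1$, taken in either order and regarded as functions of $n-1$ variables. Then
$$
b_k(g)\le b_k(g')+b_{k-1}(g'').
$$
\end{lemma}

\begin{proof}
After replacing $x_n$ by $1+x_n$ if necessary, we may assume that $g'$ is the restriction to $x_n=0$. Let $Z$, $Z'$, $Z''$ be the sets on which $g$, $g'$, $g''$ take a given value. Setting $x_n=0$ maps $I_k(Z)$ into $I_k(Z')$. An element of the kernel has the form $x_nv$, where $v$ is a function of $x_1,\dots,x_{n-1}$ belonging to $I_{k-1}(Z'')$. So $\dim I_k(Z)\le\dim I_k(Z')+\dim I_{k-1}(Z'')$. Add this over the two values.
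\end{proof}

\begin{proposition}
\label{prop:symmetric}
If $k\le c\le n-k-1$, then $b_k(g_{c,n})\le\Lambda_r(k,n)$.
\end{proposition}

\begin{proof}
We use induction on $n$. Both sides vanish if $k<0$, so assume that $k\ge 0$. The hypothesis implies that $n\ge 2k+1$.

\smallskip

\noindent
{\bf Case 1:} $n=2k+1$.

Here $c=k$. The $D_k$ points of weight at most $k$ impose independent conditions on $R_k$, because the matrix of values of the monomials of degree at most $k$ at these points is unitriangular when both are ordered by size. By \eqref{Lambda}, exactly $\frac12\Lambda_r(k,n)$ of these points lie outside $Z:=g_{k,n}^{-1}(0)$. Hence $\dim I_k(Z)\le\frac12\Lambda_r(k,n)$.

Next, $k-|\bar a|=-1-(k-|a|)$, and $\lfloor(-1-w)/r\rfloor=-1-\lfloor w/r\rfloor$ for every integer $w$. So the map $a\mapsto\bar a$ interchanges the two level sets of $g_{k,n}$. This map preserves $R_k$, and therefore $b_k(g_{k,n})=2\dim I_k(Z)\le\Lambda_r(k,n)$.

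\smallskip

\noindent
{\bf Case 2:} $n\ge 2k+2$.

The restrictions of $g_{c,n}$ to $x_n=0$ and $x_n=1$ are $g_{c,n-1}$ and $g_{c-1,n-1}$. If $c\le n-k-2$, we apply Lemma~\ref{lem:restrict} in the form
$$
b_k(g_{c,n})\le b_k(g_{c,n-1})+b_{k-1}(g_{c-1,n-1}).
$$
Otherwise $c=n-k-1\ge k+1$, and we apply it in the form
$$
b_k(g_{c,n})\le b_k(g_{c-1,n-1})+b_{k-1}(g_{c,n-1}).
$$
The induction hypothesis covers $b_k(g_{c',n-1})$ for $k\le c'\le n-k-2$, and it covers $b_{k-1}(g_{c',n-1})$ for $k-1\le c'\le n-k-1$. So it applies to both terms in either situation, and \eqref{rec2} completes the proof.
\end{proof}

\subsection{The Exact Value}

\begin{theorem}
\label{thm:two}
Let $r$ be a power of $2$. Then for all $k\ge 0$ and $n\ge 2k+1$,
$$
N_r(k,n)=\Lambda_r(k,n).
$$
\end{theorem}

\begin{proof}
For $0\le j\le k$, apply Lemma~\ref{lem:degree} and Proposition~\ref{prop:symmetric} to $g_{j,n}$. In view of Proposition~\ref{prop:Lobanov}, we obtain $N_r(j,n)\le\Lambda_r(j,n)$, and this also holds for $j<0$. The case $j=k$ is one of the two required inequalities. The case $j=k-r$ yields the other, by Corollary~\ref{cor:exchange}.
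\end{proof}

The proof is constructive. An extremal function is obtained from $g_{k,n}$ by changing $\Lambda_r(k,n)$ values, one at a time, as in the proof of Proposition~\ref{prop:Lobanov}.

\section{Arbitrary Orders}
\label{sec:any}

If $r$ is not a power of $2$, then the degree of $g_{c,n}$ is in general larger than $r$, and other examples are needed. We find them in the graded algebra
$$
A:=\FF_2[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)=\bigoplus_j A_j ,
$$
which is the associated graded algebra of $R$ for the filtration by degree.

\subsection{The Homology of a Form}
Every $\varphi\in A_r$ satisfies $\varphi^2=0$. Define
$$
h_j(\varphi):=\dim\frac{\{u\in A_j:\varphi u=0\}}{\varphi A_{j-r}}
\quad\text{and}\quad
h(\varphi;z):=\sum_{j\ge 0}h_j(\varphi)z^j .
$$
The vanishing of these numbers in low degrees is the condition that underlies the notion of semi-regularity over $\FF_2$; see Hodges, Molina and Schlather \cite{HMS}.

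\begin{proposition}
\label{prop:homology}
Assume that $n\ge 2k+1$. Then for every $\varphi\in A_r$,
$$
-\sum_{j\le k-r}h_j(\varphi)\ \le\ N_r(k,n)-\Lambda_r(k,n)\ \le\ \sum_{j\le k}h_j(\varphi).
$$
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:exchange}, the first inequality follows from the second, applied with $k-r$ in place of $k$. To prove the second, let $\pi_j$ be the rank of multiplication by $\varphi$ from $A_j$ to $A_{j+r}$. Then
\begin{equation}
\label{ranks}
\pi_j+\pi_{j-r}+h_j(\varphi)=\binom nj ,
\end{equation}
where all terms are zero for $j<0$. For an integer $l$, put
$$
P_l:=\sum_{j=l-r+1}^{l}\pi_j\quad\text{and}\quad \eta_l:=\sum_{j=l-r+1}^{l}h_j(\varphi).
$$

Identify $A$ and $R$ as vector spaces by means of the monomials $x^S$, and let $g\in R_r$ correspond to $\varphi$. Choose a complement $C_j$ in $A_j$ to the kernel of multiplication by $\varphi$. Let $u$ be a nonzero element of $C_{k-r+1}\oplus\cdots\oplus C_k$, with top component $u_j\in C_j$. The component of degree $j+r$ of the product $gu\in R$ is $\varphi u_j\ne0$, and $j+r>k$. So $gu\notin R_k$. Thus $\rho_k(g)\ge P_k$, and by Lemma~\ref{lem:rank} and Proposition~\ref{prop:Lobanov},
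$$
N_r(k,n)\le D_k-P_k .
$$

Now set $\varepsilon_l:=D_l-P_l-\Lambda_r(l,n)$. Summing \eqref{ranks} over $l-r<j\le l$ gives $P_l+P_{l-r}=D_l-D_{l-r}-\eta_l$. With \eqref{rec1}, this becomes $\varepsilon_l+\varepsilon_{l-r}=\eta_l$. Since $\varepsilon_l=0$ for $l<0$, we conclude that
$$
N_r(k,n)-\Lambda_r(k,n)\le\varepsilon_k=\eta_k-\eta_{k-r}+\eta_{k-2r}-\cdots\le\sum_{j\le k}h_j(\varphi),
$$
as claimed.
\end{proof}

\begin{lemma}
\label{lem:Kunneth}
Let $\psi$ be a form of degree $r$ in $\FF_2[x_1,\dots,x_s]/(x_1^2,\dots,x_s^2)$, and let $h(\psi;z)$ be computed in that algebra. Assume that $m\ge 1$ and $ms\le n$. If $\varphi\in A_r$ is the sum of $m$ copies of $\psi$ in disjoint sets of variables, then
$$
h(\varphi;z)=h(\psi;z)^m(1+z)^{n-ms}.
$$
\end{lemma}

\begin{proof}
With multiplication by $\varphi$ as its differential, $A$ is the tensor product of $m$ copies of the smaller algebra, with differential $\psi$, and of the algebra on the remaining $n-ms$ variables, with differential $0$. There are no signs in characteristic $2$. The assertion is therefore the K\"unneth formula over a field.
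\end{proof}

\subsection{The Exact Value in a Linear Range}
We first find a form in few variables that has no annihilator of low degree.

\begin{lemma}
\label{lem:block}
Put $d:=\lfloor r/2\rfloor$ and $s:=r+3d$. There is a form $\psi$ of degree $r$ in $B:=\FF_2[x_1,\dots,x_s]/(x_1^2,\dots,x_s^2)$ such that $h_j(\psi)=0$ for all $j\le d$.
\end{lemma}

\begin{proof}
Order the monomials as in \S\,\ref{subsec:foot}. If $u\in B$ is a nonzero form with $\lm(u)=x^S$, and if $T$ is disjoint from $S$, then $ux^T$ is nonzero, with leading monomial $x^{S\cup T}$. Hence for a nonzero $u\in B_d$, multiplication by $u$ has rank at least $\binom{s-d}{r}=\binom{r+2d}{2d}$ on $B_r$. Moreover,
$$
\binom{r+2d}{2d}\Big/\binom{r+3d}{d}=\prod_{i=1}^d\frac{(r+i)(r+d+i)}{(d+i)(r+2d+i)}\ge1 ,
$$
because in each factor the numerator minus the denominator is $r(r+i)-2d(d+i)\ge 0$. So the rank is at least $M:=\binom sd=\dim B_d$.

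Each of the $2^M-1$ nonzero elements of $B_d$ thus annihilates a proportion at most $2^{-M}$ of the elements of $B_r$. It follows that some $\psi\in B_r$ is annihilated by none of them. A nonzero form of degree less than $d$ has a nonzero multiple in $B_d$, so it cannot annihilate $\psi$ either.
\end{proof}

\begin{theorem}
\label{thm:range}
Let $r\ge1$, $k\ge0$ and $n\ge 2k+1$. If $n\ge 5k-2r$, then $N_r(k,n)\ge\Lambda_r(k,n)$. If $n\ge 5k+3r$, then
$$
N_r(k,n)=\Lambda_r(k,n).
$$
\end{theorem}

\begin{proof}
We claim that if $l\ge0$ and $n\ge 5l+3r$, then some $\varphi\in A_r$ has $h_j(\varphi)=0$ for all $j\le l$. Take $d$, $s$, $\psi$ as in Lemma~\ref{lem:block}, and let $m:=\lfloor l/(d+1)\rfloor+1$. Since $s\le 5d+1$ and $s\le 3r$,
$$
ms\le\frac{l}{d+1}(5d+1)+3r\le 5l+3r\le n .
$$
Let $\varphi$ be the sum of $m$ copies of $\psi$ in disjoint sets of variables. By Lemma~\ref{lem:Kunneth}, the polynomial $h(\varphi;z)$ is divisible by $z^{m(d+1)}$, and $m(d+1)>l$. This proves the claim.

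The first assertion is trivial if $k<r$. Otherwise it follows from the claim with $l=k-r$ and Proposition~\ref{prop:homology}. The second follows in the same way with $l=k$.
\end{proof}

\subsection{The General Case}
For larger $k$ we use a sum of monomials. Its homology does not vanish, but it is an exponentially small part of $A$.

\begin{theorem}
\label{thm:general}
Let $k\ge r\ge1$ and $n\ge 2k+1$, and put $\theta:=(1-2^{1-r})^{\lfloor n/r\rfloor}$. Then
$$
\left|N_r(k,n)-\Lambda_r(k,n)\right|\le(n+1)\,\theta\, D_k\le n^{r+2}\,\theta\,\Lambda_r(k,n).
$$
\end{theorem}

\begin{proof}
Let $m:=\lfloor n/r\rfloor$, and let $\varphi$ be the sum of $m$ monomials of degree $r$ in disjoint sets of variables. In the algebra on $r$ variables, multiplication by $x_1\cdots x_r$ sends $1$ to $x_1\cdots x_r$ and every other monomial to $0$. So Lemma~\ref{lem:Kunneth} gives
\begin{equation}
\label{monomials}
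h(\varphi;z)=\big((1+z)^r-1-z^r\big)^m(1+z)^{n-mr}.
\end{equation}
For real $z>0$ we have $1+z^r\ge2^{1-r}(1+z)^r$ by convexity, and hence $h(\varphi;z)\le\theta(1+z)^n$.

Let $1\le j\le k$ and take $z:=j/(n-j)$. Then $\binom nj z^j$ is the largest of the $n+1$ terms in the expansion of $(1+z)^n$. Therefore
$$
h_j(\varphi)z^j\le h(\varphi;z)\le(n+1)\,\theta\binom njz^j .
$$
Also $h_0(\varphi)=0$. Summing over $j$ and using Proposition~\ref{prop:homology}, we get the first inequality. For the second, note that $\Lambda_r(k,n)\ge2\binom n{k-r}$ by \eqref{Lambda}, that
$$
D_k\le(k+1)\binom nk\le\frac{n+1}{2}\,n^r\binom n{k-r},
$$
and that $(n+1)^2\le4n^2$.
\end{proof}

\begin{remark}
The polynomial \eqref{monomials} is divisible by $z^m$. So Proposition~\ref{prop:homology} also proves Conjecture~\ref{conj} whenever $k<\lfloor n/r\rfloor$. For $r=3$ this range is wider than the one in Theorem~\ref{thm:range}.
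\end{remark}

\section{Functions of Optimal Algebraic Immunity}
\label{sec:optimal}

We now take the largest admissible value $k=\lceil n/2\rceil-1$.

\begin{corollary}
\label{cor:optimal}
Fix $r\ge1$, and write $\gamma:=\binom n{\lfloor n/2\rfloor}$. As $n\to\infty$, the least $r$-th order nonlinearity of a Boolean function of $n$ variables with algebraic immunity $\lceil n/2\rceil$ is
$$
2^{n-1}-\left(\frac r2+o(1)\right)\gamma\ \text{ for odd } n,
\qquad
2^{n-1}-\left(\frac{r+1}2+o(1)\right)\gamma\ \text{ for even } n .
$$
\end{corollary}

\begin{proof}
We have $\gamma=o(D_k)$, and $D_{k-ir}=D_k-(ir+o(1))\gamma$ for $i=1,2$. Proposition~\ref{prop:harmonic}, applied to $k$ and to $k-r$, gives
$$
N_r(k,n)\ge D_k-\left(\frac r2+o(1)\right)\gamma
\quad\text{and}\quad
N_r(k-r,n)\ge D_k-\left(\frac{3r}2+o(1)\right)\gamma .
$$
On the other hand, Theorem~\ref{thm:general} and \eqref{rec1} show that
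$$
N_r(k,n)+N_r(k-r,n)=2D_{k-r}+o(\gamma)=2D_k-(2r+o(1))\gamma .
$$
Hence both lower bounds are equalities up to $o(\gamma)$. It remains to note that $D_k=2^{n-1}$ for odd $n$, while $D_k=2^{n-1}-\gamma/2$ for even $n$.
\end{proof}

\begin{example}
Let $n=17$ and $k=8$, so that the functions in question have the optimal algebraic immunity $9$. For $r=4$, the bound \eqref{Mesnager} is $4306$, while Theorem~\ref{thm:two} gives the exact value
$$
N_4(8,17)=2(D_4-D_0)=2(3214-1)=6426 .
$$
For $r=3$, the bound \eqref{Mesnager} is $12769$, and the conjectured value is
$$
\Lambda_3(8,17)=2(D_5-D_2)=2(9402-154)=18496 .
$$
Here \eqref{monomials} reads $h(\varphi;z)=243\,z^5(1+z)^7$, so Proposition~\ref{prop:homology} gives
$$
N_3(8,17)\ge18496-243=18253 .
$$
\end{example}

\begin{thebibliography}{99}

\bibitem{Ca}
C. Carlet, On the higher order nonlinearities of algebraic immune functions, in: \emph{Advances in Cryptology -- CRYPTO 2006}, Lecture Notes in Comput. Sci. {\bf 4117}, Springer, 2006, 584--601.

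\bibitem{CDGM}
C. Carlet, D. K. Dalai, K. C. Gupta and S. Maitra, Algebraic immunity for cryptographically significant Boolean functions: analysis and construction, \emph{IEEE Trans. Inform. Theory} {\bf 52} (2006), 3105--3121.

\bibitem{CM}
N. Courtois and W. Meier, Algebraic attacks on stream ciphers with linear feedback, in: \emph{Advances in Cryptology -- EUROCRYPT 2003}, Lecture Notes in Comput. Sci. {\bf 2656}, Springer, 2003, 345--359.

\bibitem{DMS}
D. K. Dalai, S. Maitra and S. Sarkar, Basic theory in construction of Boolean functions with maximum possible annihilator immunity, \emph{Des. Codes Cryptogr.} {\bf 40} (2006), 41--58.

\bibitem{FHR}
B. Felszeghy, G. Heged\H{u}s and L. R\'onyai, Algebraic properties of modulo $q$ complete $\ell$-wide families, \emph{Combin. Probab. Comput.} {\bf 18} (2009), 309--333.

\bibitem{Fr}
R. Fr\"oberg, An inequality for Hilbert series of graded algebras, \emph{Math. Scand.} {\bf 56} (1985), 117--144.

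\bibitem{HMS}
T. J. Hodges, S. D. Molina and J. Schlather, On the existence of semi-regular sequences, arXiv:1412.7865.

\bibitem{Lo1}
M. S. Lobanov, Exact relation between nonlinearity and algebraic immunity, \emph{Discrete Math. Appl.} {\bf 16} (2006), 453--460.

\bibitem{Lo2}
M. S. Lobanov, Tight bounds between algebraic immunity and high-order nonlinearities, \emph{Diskretn. Anal. Issled. Oper.} {\bf 15} (2008), no. 6, 34--47.

\bibitem{Lo3}
M. Lobanov, New lower bound of the $r$-th order nonlinearity via algebraic immunity, Cryptology ePrint Archive, Paper 2026/169.

\bibitem{MPC}
W. Meier, E. Pasalic and C. Carlet, Algebraic attacks and decomposition of Boolean functions, in: \emph{Advances in Cryptology -- EUROCRYPT 2004}, Lecture Notes in Comput. Sci. {\bf 3027}, Springer, 2004, 474--491.

\bibitem{Me}
S. Mesnager, Improving the lower bound on the higher order nonlinearity of Boolean functions with prescribed algebraic immunity, \emph{IEEE Trans. Inform. Theory} {\bf 54} (2008), 3656--3662.

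\bibitem{NW}
Z. Nie and A. Y. Wang, Hilbert functions and the finite degree Zariski closure in finite field combinatorial geometry, \emph{J. Combin. Theory Ser. A} {\bf 134} (2015), 196--220.

\end{thebibliography}

\end{document}
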